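\documentclass[12pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand\vu{{\bf u}}
\newcommand\vv{{\bf v}}
\newcommand\vb{{\bf b}}
\newcommand\vf{{\bf f}}
\newcommand\vV{{\bf V}}
\newcommand\vG{{\bf G}}
\newcommand\vU{{\bf U}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bF{\mathbb{F}}
\newcommand\bS{\mathbb{S}}
\newcommand\X{\mathcal{X}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cW{\mathcal{W}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\Proof{\noindent {\bf Proof : }}
\newcommand\Endproof{\hfill $\diamond$\medskip}

\begin{document}

\title{Global weak solutions of the Navier--Stokes equations with initial data in a multiscale $L^2$ space.}
\author{Claude}
\date{Autonomous unpublished manuscript}
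\maketitle

\begin{abstract}
We construct global suitable weak solutions of the 3D Navier--Stokes equations for initial velocities that are sums of square integrable pieces carried by dyadic cubes of all sizes. The theorem covers the weighted spaces $L^2((1+|x|)^{-\gamma}dx)$ with $\gamma\leq 2$, the data whose energy in $B(0,R)$ is $o(R^2)$, the uniformly local classes of Lemari\'e-Rieusset and of Kwon and Tsai, and all sums of such data. It also covers every field whose energy in balls of radius $R$ is uniformly $O(R^2\ln^2R)$, and every uniformly locally square integrable field that tends to $0$ away from a plane. The proof rests on an energy estimate whose weight is selected, at each time, by a variational problem.
\end{abstract}

\section{Introduction.}

Leray's construction \cite{Le34} requires a finite energy. For large data of infinite energy on $\R^3$, two theories of global suitable weak solutions are available.

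The first one measures the energy at the unit scale. Lemari\'e-Rieusset \cite{LR02} (see also Kikuchi and Seregin \cite{KS07}) obtained global solutions in the space $E_2$ of fields such that $\|\vu_0\|_{L^2(B(x,1))}\to0$ as $|x|\to\infty$. Kwon and Tsai \cite{KT20} allowed the addition of a divergence-free field in $L^3_{\rm uloc}$ whose mean oscillation on $B(x,1)$ tends to $0$.

The second one measures the energy at the scale of the distance to the origin. Let $w_\gamma(x)=(1+|x|)^{-\gamma}$. In 2019, Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL20} proved global existence for $\vu_0\in L^2_{w_\gamma}=L^2(w_\gamma\,dx)$, $0<\gamma\leq2$, with a forcing tensor in $L^2((0,+\infty),L^2_{w_\gamma})$. Bradshaw, Kukavica and Tsai \cite{BKT22} then weakened the assumption on $\vu_0$, as well as the one of \cite{BT20}, to
\begin{equation}\label{bkt}
\int_{B(0,R)}|\vu_0|^2\,dx=o(R^2)\qquad (R\to+\infty).
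\end{equation}

Neither theory contains the other. Bradshaw, Chernobai and Tsai \cite{BCT23} studied the intermediate scales $|x|^\alpha$, but their solutions are shown to be global only for data that satisfy (\ref{bkt}). Balakrishna, Kukavica and O\.za\'nski \cite{BKO25} gave a unified theory of local existence. Lemari\'e-Rieusset \cite{LR25} obtained global solutions in weighted $L^p$ spaces by embedding them in $L^2_{w_2}+L^r$, $3<r<+\infty$. None of these classes of global existence contains a field which has size one, and oscillates at the unit scale, all along a plane.

In this paper, we use all the scales simultaneously. Let $\cQ$ be the family of the dyadic cubes $Q=2^n(j+[0,1)^3)$, $n\geq0$, $j\in\Z^3$, from which we remove those with $n\geq1$ that have the origin as a vertex. We write $\ell(Q)=2^n$.

\begin{definition}
A function $f$ belongs to $\X$ if, for some $a\geq0$,
$$ f=\sum_{Q\in\cQ}f_Q,\qquad f_Q=0\text{ outside }Q,\qquad \|f_Q\|_2\leq a\,\ell(Q).$$
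The infimum of these $a$ is $\|f\|_\X$. The space $\X_0$ is the closure of $L^2$ in $\X$.
\end{definition}

The sum is locally finite, and no summability over the scales is required. For vectors and tensors, the definition is applied to the modulus. For a function of $(t,x)$ we write $[f]_T(x)=(\int_0^T|f(t,x)|^2dt)^{1/2}$.

As in \cite{LR02, KS07}, the pressure is split into a near and a far part. Let $N(x)=1/(4\pi|x|)$, and let $\eta\in\mathcal D(B(0,2))$ satisfy $0\leq\eta\leq1$ and $\eta=1$ on $B(0,1)$. We set $K^0=\nabla^2(\eta N)$, $K^1=\nabla^2((1-\eta)N)$ and
$$\Pi(\bS)(x)=K^0*\bS(x)+\int\big(K^1(x-y)-K^1(-y)\big):\bS(y)\,dy .$$
This makes sense when $\bS\in L^r_{\rm loc}$, $r>1$, and $\int|\bS|w_4\,dx<+\infty$. For $\bS\in L^2$, it differs by a constant from $\sum_{a,b}R_aR_bS_{a,b}$, where the $R_a$ are the Riesz transforms. We can now state the main result.

\begin{theorem}\label{main}
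Let $\vu_0=\vV+\vv_0$, where $\vV$ and $\vv_0$ are divergence-free and
$$\vv_0\in\X_0,\qquad \vV\in L^\infty,\qquad\nabla\vV\in\X_0 .$$
Let $\bF$ be a tensor with $[\bF]_T\in\X_0$ for every $T<+\infty$. Then the problem
$$ (NS)\left\{\begin{array}{l}\partial_t\vu=\Delta\vu-(\vu\cdot\nabla)\vu-\nabla p+\nabla\cdot\bF\\[1mm] \nabla\cdot\vu=0,\qquad\vu(0,.)=\vu_0\end{array}\right.$$
admits a weak solution on $(0,+\infty)\times\R^3$ with the following properties :
\begin{itemize}
\item for every $T<+\infty$, $\vu-\vV$ is bounded from $[0,T]$ to $\X_0$, and $[\nabla\vu]_T\in\X_0$
\item the pressure is $p=\Pi(\vu\otimes\vu-\bF)\in L^{3/2}_{\rm loc}([0,+\infty)\times\R^3)$
\item $\vu$ is weakly continuous in time with values in $L^2_{\rm loc}$, and $$\lim_{t\to0}\|\vu(t,.)-\vu_0\|_\X=0$$
\item $\vu$ is suitable : for some locally finite measure $\mu\geq0$ on $(0,+\infty)\times\R^3$,
$$\partial_t\frac{|\vu|^2}2=\Delta\frac{|\vu|^2}2-|\nabla\vu|^2-\nabla\cdot\Big(\big(\frac{|\vu|^2}2+p\big)\vu\Big)+\vu\cdot(\nabla\cdot\bF)-\mu .$$
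\end{itemize}
\end{theorem}

The admissible data form a vector space. We check in Section \ref{appli} that it contains each of the classes of global existence listed above and is strictly larger than their sum. Here are two explicit cases, in which no smallness, periodicity or symmetry is assumed.

\begin{corollary}\label{explicit}
Theorem \ref{main} applies to a divergence-free field $\vu_0\in L^2_{\rm uloc}$ under either of the following conditions :
\begin{itemize}
\item[(i)] $\displaystyle\sup_{x\in\R^3}\int_{B(x,R)}|\vu_0|^2\,dy=O(R^2\ln^2R)$ as $R\to+\infty$
\item[(ii)] for two constant vectors $\vU_+$, $\vU_-$ with the same third component,
$$\lim_{x_3\to\pm\infty}\ \sup_{x_1,x_2}\int_{B(x,1)}|\vu_0-\vU_\pm|^2\,dy=0 .$$
\end{itemize}
\end{corollary}

Condition (i) should be compared with the uniform bound $o(R^2)$ of \cite{BT20}. Condition (ii) describes a jet or a mixing layer with an arbitrary perturbation that does not decay along the layer. Theorem \ref{main} does not cover all bounded data. Nor does it cover the whole of $L^2_{w_\gamma}$ for any $\gamma>2$ : we show in Section \ref{hill} that the $L^2_{w_\gamma}$ norm obeys no a priori estimate when $2<\gamma<3$.

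\medskip
The cubic flux in a weighted energy balance can be absorbed by the dissipation if the weight is nearly constant wherever the energy is large. Since we do not know where the energy will go, we let the solution choose the weight. For lattice points $j\in\Z^3$, $|j|$ denotes the maximum norm.

\begin{definition}
A \emph{landscape} is a map $z:\Z^3\to[1,+\infty)$ such that $z_0=1$, $z_k\leq2z_j$ whenever $|j-k|=1$, and
$$\cC(z)=1+\sum_{j\neq0}c_j(z)<+\infty,\quad\text{where}\quad c_j(z)=\inf_{k\,:\,z_k<z_j}\frac{|j-k|^2}{z_j-z_k}$$
(with $\inf\emptyset=+\infty$). The set of landscapes is denoted by $\cZ$.
\end{definition}

Fix a smooth $\chi\geq0$, supported in $[-1,1]^3$, whose translates $\chi_j=\chi(\cdot-j)$ satisfy $\sum_j\chi_j=1$. For $z\in\cZ$, $\kappa>0$ and a function $h\geq0$, we define
$$\Phi_z=\sum_{j}\frac{\chi_j}{z_j},\qquad\cE_\kappa(h)=\sup_{z\in\cZ}\Big(\int h\,\Phi_z\,dx-\kappa\,\cC(z)\Big).$$
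Theorem \ref{main} follows from two results on this functional. The first one relates it to the space $\X$.

\begin{theorem}\label{hardy}
There is an absolute constant $C$ such that :
\begin{itemize}
\item[(a)] for $f\in\X$ and $z\in\cZ$, $\ \int|f|^2\Phi_z\,dx\leq C\|f\|_\X^2\,\cC(z)$
\item[(b)] if $\cE_\kappa(|f|^2)\leq M$ with $M\geq0$, then for every maximal cube $W$ of $\cQ$
$$\|1_Wf\|_\X^2\leq C\big(\kappa+M\ell(W)^{-2}\big).$$
\end{itemize}
Moreover, $f\in\X_0$ if and only if $\cE_\kappa(|f|^2)<+\infty$ for every $\kappa>0$.
\end{theorem}

The second one is an a priori estimate. It is linear in $M$, and its time of validity does not depend on $M$. Let $\theta\in\mathcal D(B(0,1))$ be non-negative and radially non-increasing, with integral $1$, and let $\theta_\epsilon=\epsilon^{-3}\theta(\cdot/\epsilon)$.

\begin{theorem}\label{apriori}
There is an absolute constant $C_*$ with the following property. Let $0<T<+\infty$ and $0<\epsilon\leq1$. Let $\vV$, $\vv_0$, $\vG$ be divergence-free fields on $\R^3$ with $|\vV|+|\nabla\vV|\leq A$ and $\vv_0,\vG\in L^2$, and let $\bF\in L^2((0,T),L^2)$. Let $\vv\in C([0,T],L^2)\cap L^2((0,T),H^1)$ solve
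$$ (P_\epsilon)\left\{\begin{array}{l}\partial_t\vv=\Delta\vv-((\vV+\vb)\cdot\nabla)\vv-(\vb\cdot\nabla)\vV-\nabla q+\nabla\cdot\bF+\vG\\[1mm] \nabla\cdot\vv=0,\qquad\vb=\vv*\theta_\epsilon,\qquad\vv(0,.)=\vv_0\end{array}\right.$$
where $q=\sum_{a,b}R_aR_bS_{a,b}$ and $\bS=(\vV+\vb)\otimes\vv+\vb\otimes\vV-\bF$.

Let $\kappa_0,\kappa_1>0$, $M\geq0$, $\Lambda=C_*(1+A^2+\kappa_1^2)$ and $\kappa(t)=C_*\kappa_0\exp(2\Lambda t)$. If
$$\cE_{\kappa_0}\big(|\vv_0|^2+[\bF]_T^2+T|\vG|^2\big)\leq M\quad\text{and}\quad\kappa(T)\leq\kappa_1,$$
then, for $0\leq t\leq T$,
$$\cE_{\kappa(t)}\big(|\vv(t,.)|^2+[\nabla\vv]_t^2\big)\leq C_*M\exp(\Lambda t).$$
\end{theorem}

Some of our tools come from branched transport \cite{Xi03, MMS03}. The proof of Theorem \ref{hardy} goes through the cost $\sum(\text{length})\times(\text{flux})^{1/2}$ of an irrigation tree, for which the critical dimension is $2$ \cite{DS07}. The dyadic trees used below are standard in that theory, and $z$ is modelled on the landscape function of Santambrogio \cite{Sa07}. We use no theorem from these works. The overall scheme (truncation, mollification, weighted estimate, compactness) is the one of \cite{FL20}, and the subtraction of a background with decaying gradient follows \cite{KT20}.

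\section*{Notations.}
The letter $C$ stands for absolute constants, and $C_R$ for constants that depend on $R$. We write $I_j=j+[0,1)^3$, $\eta_R=\eta(\cdot/R)$ and $(\nabla\cdot\bS)_b=\sum_a\partial_aS_{a,b}$. For $z\in\cZ$ we always write $\phi_j=1/z_j$. For a non-negative sequence $e$ on $\Z^3$ we set
$$\cE_\kappa(e)=\sup_{z\in\cZ}\Big(\sum_j\phi_je_j-\kappa\,\cC(z)\Big),$$
which equals $\cE_\kappa(h)$ when $e_j=\int\chi_jh\,dx$. Finally, $\rho(j)=(1+|j|)^{-4}$ and $\bar e=\rho*e$. We have $\rho\in\ell^1$, $e\leq\bar e$ and $\rho*\bar e\leq C\bar e$, since $\rho*\rho\leq C\rho$.

The kernel $K^1$ is smooth, with $|K^1|\leq Cw_3$ and $|\nabla K^1|\leq Cw_4$. The kernel $K^0$ is supported in $B(0,2)$. Convolution with $K^0$ is bounded on $L^r$ for $1<r<+\infty$, because $-\Delta(\eta N)$ differs from the Dirac mass by a test function.

\section{The weights $\Phi_z$.}

The map $z^*_j=2^{|j|}$ is a landscape, and every landscape satisfies $z\leq z^*$. For $j\neq0$ we have
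\begin{equation}\label{slope}
\frac1{c_j(z)}=\sup_{k\neq j}\frac{(z_j-z_k)_+}{|j-k|^2},
\end{equation}
and the term of index $k$ is at most $2^{|j|}|j-k|^{-2}$. Hence the supremum is attained, and it is continuous under pointwise convergence of $z$. Moreover $c_j(z)\geq\phi_j$, so that
\begin{equation}\label{mass}
\sum_j\phi_j\leq\cC(z).
\end{equation}
On $I_j$, only the $\chi_l$ with $l\in j+\{0,1\}^3$ can be non-zero. Thus, uniformly in $z\in\cZ$, we have $0<\Phi_z\leq1$ and
\begin{equation}\label{slow}
\begin{gathered}
\tfrac12\phi_j\leq\Phi_z\leq2\phi_j\ \text{ on }I_j,\qquad|\nabla\Phi_z|\leq C\Phi_z,\\
\Phi_z(x)\leq C_R\Phi_z(y)\ \text{ if }|x-y|\leq R.
\end{gathered}
\end{equation}

\begin{lemma}[Local operators]\label{local}
If $H$ is a distribution supported in $B(0,R)$ and if $f\mapsto H*f$ has norm $B$ on $L^2$, then its norm on $L^2(\Phi_z\,dx)$ is at most $C_RB$.
\end{lemma}

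\Proof We have $\int_{I_j}|H*f|^2\leq B^2\int_{I_j+B(0,R)}|f|^2$. Multiply by $\phi_j$, sum over $j$ and use (\ref{slow}).\Endproof

\begin{lemma}[Grafting]\label{graft}
Let $z\in\cZ$, $j,k\in\Z^3$ and $\zeta>z_k$. There exists $\tilde z\in\cZ$ such that $\tilde z\leq z$, $\tilde z_j\leq\zeta$ and
$$\cC(\tilde z)\leq\cC(z)+C\,\frac{1+|j-k|^2}{\zeta-z_k}.$$
\end{lemma}

\Proof Let $\tilde z_l=\min(z_l,2^{|l-j|}\zeta)$. As $\zeta>1$, we have $\tilde z\geq1$ and $\tilde z_0=1$. The condition on neighbouring points is preserved by taking a minimum. Let $l\neq0$.
\begin{itemize}
\item If $\tilde z_l=z_l$, then $c_l(\tilde z)\leq c_l(z)$ by (\ref{slope}).
\item If $\tilde z_l<z_l$ and $l\neq j$, a neighbour $l'$ of $l$ with $|l'-j|=|l-j|-1$ satisfies $\tilde z_{l'}\leq\tilde z_l/2$. Hence $c_l(\tilde z)\leq2^{1-|l-j|}/\zeta$.
\item If $\tilde z_l<z_l$ and $l=j$, then $\tilde z_k\leq z_k<\zeta=\tilde z_j$. Hence $c_j(\tilde z)\leq|j-k|^2/(\zeta-z_k)$.
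\end{itemize}
It remains to sum over $l$.\Endproof

The next lemma is the heart of the method. It says that an optimal weight cannot drop much at a place that carries a large energy.

\begin{lemma}[Optimal weights]\label{optimal}
Let $h\in\ell^1(\Z^3)$, $h\geq0$, and $\kappa>0$. The supremum defining $\cE_\kappa(h)$ is attained. If $z$ is a maximizer and $0\leq e\leq h$, then
\begin{equation}\label{flat}
\sum_j\rho(j-k)\,e_j\,(\phi_k-\phi_j)_+^2\leq C\kappa\,\phi_k^2\qquad\text{for every }k\in\Z^3
\end{equation}
and, for an absolute constant $C_0$,
\begin{equation}\label{tail}
\sum_k\phi_k\bar e_k\leq C_0\Big(\sum_j\phi_je_j+\kappa\,\cC(z)\Big).
\end{equation}
\end{lemma}

\Proof Comparison with $z^*$ shows that the supremum may be restricted to the landscapes such that
\begin{equation}\label{costbound}
\cC(z)\leq\cC(z^*)+\|h\|_{\ell^1}/\kappa .
\end{equation}
A maximizing sequence has a pointwise convergent subsequence. Its limit is a maximizer, by dominated convergence for $\sum\phi_jh_j$ and by Fatou's lemma for $\cC$.

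We call block of order $n$ a translate of $\{0,\dots,2^n-1\}^3$ in $\Z^3$. A block of order $n\geq1$ splits into eight blocks of order $n-1$, its children.

\medskip\noindent{\it Step 1.} Let $P$ be a block of order $n\geq1$ and let $0<\alpha<\beta\leq\max_P\phi$. We claim that
\begin{equation}\label{weak}
(\beta-\alpha)^2\sum_{j\in P,\ \phi_j\leq\alpha}h_j\leq C\kappa\,n8^n\beta^2 .
\end{equation}
Let $\tau=\frac2{\alpha+\beta}-\frac1\beta\geq\frac{\beta-\alpha}{2\beta^2}$ and $\zeta_m=\frac1\beta+\frac{m\tau}n$. The block $P$ contains a point where $z\leq\zeta_0$. For $m=1,\dots,n$ in turn, we apply Lemma \ref{graft} once for each of the $8^m$ descendants of $P$ of order $n-m$. We take for $j$ any point of this descendant, for $k$ a point of its parent where the current landscape is at most $\zeta_{m-1}$, and $\zeta=\zeta_m$. We end with a landscape $\tilde z\leq z$ such that $1/\tilde z\geq(\alpha+\beta)/2$ on $P$ and
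$$\cC(\tilde z)-\cC(z)\leq C\sum_{m=1}^n8^m4^{n-m}\frac n\tau\leq C\frac{n8^n}\tau .$$
Since $z$ is a maximizer,
$$\frac{\beta-\alpha}2\sum_{j\in P,\ \phi_j\leq\alpha}h_j\leq\sum_jh_j\Big(\frac1{\tilde z_j}-\frac1{z_j}\Big)\leq\kappa\big(\cC(\tilde z)-\cC(z)\big),$$
and (\ref{weak}) follows.

\medskip\noindent{\it Step 2.} Let $P$ be a block of order $n\geq1$ that contains $k$. For a block $B$, set $\beta_B=\min(\phi_k,\max_B\phi)$. If $B$ has order $m$ and $B'$ is one of its children, then
$$(\beta_B-\beta_{B'})^2\sum_{j\in B'}h_j\leq C\kappa\,m8^m\phi_k^2 .$$
Indeed, either $\beta_{B'}=\beta_B$, or $\beta_{B'}=\max_{B'}\phi<\beta_B$ and (\ref{weak}) applies. For $j\in P$, let $\{j\}=B_0(j)\subset\dots\subset B_n(j)=P$ be the successive parents of $\{j\}$. Then
$$(\phi_k-\phi_j)_+=\sum_{m=1}^n\big(\beta_{B_m(j)}-\beta_{B_{m-1}(j)}\big).$$
By the Cauchy--Schwarz inequality,
$$\sum_{j\in P}h_j(\phi_k-\phi_j)_+^2\leq n\sum_{m=1}^n8^{n-m+1}\,C\kappa\,m8^m\phi_k^2\leq C\kappa\,n^38^n\phi_k^2 .$$
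For $n\geq2$, the shell $2^{n-2}\leq|j-k|<2^{n-1}$ lies in such a block, and $\rho(j-k)\leq C16^{-n}$ on it. As $\sum n^32^{-n}<+\infty$, we get (\ref{flat}).

\medskip\noindent{\it Step 3.} Distinguishing whether $\phi_j\geq\phi_k/2$ or not, we see that
$$\phi_k\leq2\phi_j+4(\phi_k-\phi_j)_+^2/\phi_k .$$
We multiply by $\rho(j-k)e_j$ and sum over $j$ and $k$. Then (\ref{flat}) and (\ref{mass}) give (\ref{tail}).\Endproof

\begin{corollary}\label{convol}
There is an absolute constant $C_1$ such that, if $e\in\ell^1$, $e\geq0$, $M\geq0$ and $\cE_\kappa(e)\leq M$, then $\cE_{C_1\kappa}(\bar e)\leq C_1M$.
\end{corollary}

\Proof Let $\delta=1/(2C_0)$ and let $z$ be a maximizer for $\cE_{3\kappa}(e+\delta\bar e)$. By (\ref{tail}),
$$\cE_{3\kappa}(\delta\bar e)\leq\sum_j\phi_j(e_j+\delta\bar e_j)-3\kappa\,\cC(z)\leq\frac32\Big(\sum_j\phi_je_j-\kappa\,\cC(z)\Big)\leq\frac32M .$$
We divide by $\delta$ and take $C_1=6C_0$.\Endproof

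\section{The spaces $\X$ and $\X_0$.}

\subsection{Elementary properties.}
A dyadic cube $Q$ which does not have the origin as a vertex lies outside $(-\ell(Q),\ell(Q))^3$. Hence a bounded set meets only finitely many cubes of $\cQ$. The maximal cubes of $\cQ$ form a partition $\cW$ of $\R^3$, which is the cover used in \cite{BKT22}. Each $W\in\cW$ lies in $[-2\ell(W),2\ell(W)]^3$, so that $\cW$ has finitely many cubes of each size. The family $\cQ$ consists of all the dyadic subcubes, of side at least $1$, of the cubes of $\cW$.

It is clear from the definition that $|g|\leq|f|$ implies $\|g\|_\X\leq\|f\|_\X$, and that
\begin{equation}\label{elem}
\|f\|_\X=\sup_{W\in\cW}\|1_Wf\|_\X,\qquad\|f\|_\X\leq\sup_j\|f\|_{L^2(I_j)} .
\end{equation}
Thus $L^2$, $L^\infty$ and $L^2_{\rm uloc}$ are embedded in $\X$ and, for $f\in L^2_{\rm loc}$,
\begin{equation}\label{vanish}
f\in\X_0\iff\|1_Wf\|_\X\to0\ \text{ as }\ \ell(W)\to+\infty,\ W\in\cW .
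\end{equation}
For $R\geq1$, the ball $B(0,R)$ meets at most $C(2^{-n}R)^3$ cubes of $\cQ$ of side $2^n$. Therefore $\|f\|_{L^2(B(0,R))}\leq CR^{3/2}\sum_n2^{-n/2}\|f\|_\X$, and
\begin{equation}\label{growth}
\int_{|x|<R}|f|^2dx\leq CR^3\|f\|_\X^2,\qquad\int_{|x|>R}|f|^2w_4\,dx\leq\frac CR\|f\|_\X^2 .
\end{equation}

\subsection{Proof of Theorem \ref{hardy} (a).}
We may assume that $f$ is non-negative and has bounded support. Let
$$m_j=\phi_j^2\int_{I_j}f^2\,dx,\qquad S=\sum_jm_jz_j,\qquad m(Q)=\sum_{j\in Q\cap\Z^3}m_j .$$
By (\ref{slow}), $\int f^2\Phi_z\leq2S$. We have $S=\int fg$, where $g=\phi_jf$ on $I_j$. Decomposing $f$ as in the definition of $\X$, we find
$$S\leq\|f\|_\X\,\Sigma,\qquad\text{where}\quad\Sigma=\sum_{Q\in\cQ}\ell(Q)\,m(Q)^{1/2}<+\infty .$$
It is thus enough to prove that
\begin{equation}\label{goal}
\Sigma\leq C\big(S\,\cC(z)\big)^{1/2}.
\end{equation}
In the sums below, the terms with $m(Q)=0$ or $m_j=0$ are omitted.

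\medskip\noindent{\it Step 1 : from cubes to balls.} Let $\cQ'$ be the set of the $Q\in\cQ$ such that the $27$ dyadic cubes of side $\ell(Q)$ that compose the concentric cube $3Q$ all belong to $\cQ$. It contains the unit cubes, and the children of every $Q\in\cQ$ with $\ell(Q)\geq2$. By subadditivity of the square root,
$$\Sigma\leq3\sum_{Q\in\cQ'}\ell(Q)m(Q)^{1/2}\qquad\text{and}\qquad\sum_{Q\in\cQ'}\ell(Q)m(3Q)^{1/2}\leq27\,\Sigma .$$
The Cauchy--Schwarz inequality then gives
$$\Sigma\leq243\sum_{Q\in\cQ}\frac{\ell(Q)\,m(Q)}{m(3Q)^{1/2}}=243\sum_jm_j\sum_{Q\in\cQ,\ Q\ni j}\frac{\ell(Q)}{m(3Q)^{1/2}} .$$
Let $m(j,r)=\sum_{|k-j|<r}m_k$. The only cube of $\cQ$ that contains $0$ is $I_0$. If $j\neq0$ and $j\in Q\in\cQ$, then $\ell(Q)\leq|j|$, and $m(j,r)\leq m(3Q)$ for $\ell(Q)/2<r\leq\ell(Q)$. Hence
\begin{equation}\label{wolff}
\Sigma\leq Cm_0^{1/2}+CJ,\qquad J=\sum_{j\neq0}m_j\int_0^{|j|}\frac{dr}{m(j,r)^{1/2}} .
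\end{equation}

\medskip\noindent{\it Step 2 : the tree of a landscape.} For $k\neq0$, choose a point $\pi(k)$ that attains the infimum in $c_k(z)$, and let $d_k=|k-\pi(k)|$. The function $z$ decreases strictly along the chain $j,\pi(j),\pi(\pi(j)),\dots$, and its sublevel sets are finite by (\ref{mass}). So this chain reaches $0$ in finitely many steps. Let $\Gamma(j)$ be the set of its non-zero points, and let
$$\Theta_k=\sum_{j\,:\,k\in\Gamma(j)}m_j .$$
We have $d_k^2=c_k(z)(z_k-z_{\pi(k)})$ and $\sum_k\Theta_k(z_k-z_{\pi(k)})=\sum_jm_j(z_j-1)\leq S$. Therefore
\begin{equation}\label{gilbert}
\sum_{k\neq0}d_k\Theta_k^{1/2}\leq\big(S\,\cC(z)\big)^{1/2}.
\end{equation}

\medskip\noindent{\it Step 3 : comparison.} The function $r\mapsto m(j,r)$ is non-decreasing, left-continuous and vanishes at $0$. For $\lambda>0$, let $r_\lambda(j)$ be the largest $r\in[0,|j|]$ such that $m(j,r)\leq\lambda$. By inclusion of balls, $r_\lambda(k)\geq r_\lambda(j)-|j-k|$. Writing $s^{-1/2}=\frac12\int_s^{+\infty}\lambda^{-3/2}d\lambda$, we get
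$$J=\frac12\int_0^{+\infty}\sum_jm_jr_\lambda(j)\,\frac{d\lambda}{\lambda^{3/2}} .$$
The chain issued from $j$ ends at distance $|j|\geq r_\lambda(j)$ from $j$. Stopping it when it first reaches a distance at least $r_\lambda(j)/2$, we obtain
$$r_\lambda(j)\leq2\sum_{k\in\Gamma(j),\ |k-j|<r_\lambda(j)/2}d_k .$$
Fix $k$, and consider the points $j$ for which $k$ occurs in this sum. Their total mass is at most $\Theta_k$. They satisfy $|j-k|<r_\lambda(j)-|j-k|\leq r_\lambda(k)$, so their total mass is also at most $m(k,r_\lambda(k))\leq\lambda$. Thus
$$J\leq\sum_{k\neq0}d_k\int_0^{+\infty}\min(\Theta_k,\lambda)\frac{d\lambda}{\lambda^{3/2}}=4\sum_{k\neq0}d_k\Theta_k^{1/2}.$$
Together with (\ref{wolff}), (\ref{gilbert}), $m_0\leq S$ and $\cC(z)\geq1$, this proves (\ref{goal}).\Endproof

\subsection{End of the proof of Theorem \ref{hardy}.}
We prove (b) by duality, assuming again $f\geq0$. For $g\in L^2(W)$, let
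$$Y(g)=\sum_{Q\in\cQ,\ Q\subset W}\ell(Q)\|g\|_{L^2(Q)} .$$
The sums $\sum_{Q\subset W}f_Q$, with $f_Q=0$ outside $Q$ and $\|f_Q\|_2\leq a\ell(Q)$, form a weakly compact convex subset of $L^2(W)$ whose support function is $aY$. By the Hahn--Banach theorem, it is enough to show that
\begin{equation}\label{dual}
\int_Wfg\,dx\leq C\big(\kappa+M\ell(W)^{-2}\big)^{1/2}\,Y(g).
\end{equation}
By homogeneity we may take $\|g\|_2=\ell(W)$, so that $Y=Y(g)\geq\ell(W)^2\geq1$.

We keep only the cubes $Q\subset W$ with $\|g\|_{L^2(Q)}>0$, and we set
$$t_Q=\frac{\ell(Q)}{\|g\|_{L^2(Q)}},\qquad\zeta_Q=1+\sum_{Q\subset P\subset W}t_P .$$
Choose a lattice point $j_Q$ in each of them. Starting from $z^*$, we apply Lemma \ref{graft} once for each $Q$, in order of decreasing size. We take $j=j_Q$, $\zeta=\zeta_Q$, and for $k$ the point chosen in the parent of $Q$ (or $k=0$ if $Q=W$). At each step $|j-k|\leq2\ell(Q)$ and $\zeta-z_k\geq t_Q$. The final landscape $z$ therefore satisfies
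$$\cC(z)\leq\cC(z^*)+C\sum_Q\frac{\ell(Q)^2}{t_Q}\leq CY .$$
It also satisfies $z_j\leq\zeta_{I_j}$ whenever $\|g\|_{L^2(I_j)}>0$, so that
$$\int\frac{g^2}{\Phi_z}\,dx\leq2\Big(\|g\|_2^2+\sum_Qt_Q\|g\|_{L^2(Q)}^2\Big)\leq4Y .$$
Hence $\int fg\leq(M+C\kappa Y)^{1/2}(4Y)^{1/2}$. As $Y\geq\ell(W)^2$, this gives (\ref{dual}).

If $\cE_\kappa(|f|^2)$ is finite for every $\kappa$, then $f\in\X_0$ by (b) and (\ref{vanish}). Conversely, if $f=f_1+f_2$, then (a) gives
$$\int|f|^2\Phi_z\,dx\leq2\|f_1\|_2^2+C\|f_2\|_\X^2\,\cC(z),$$
and for $f\in\X_0$ we may take $f_1\in L^2$ and $\|f_2\|_\X$ arbitrarily small.\Endproof

\begin{corollary}\label{operators}
The norm of $\X$ is equivalent to $\sup_{z\in\cZ}\cC(z)^{-1/2}\|f\|_{L^2(\Phi_zdx)}$. In particular, Minkowski's integral inequality holds in $\X$ up to a constant, and the operators of Lemma \ref{local} are bounded on $\X$ and on $\X_0$, with norm at most $C_RB$.
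\end{corollary}

\Proof Use (a), then (b) with $M=0$, and (\ref{elem}). An operator that is bounded on $\X$ and on $L^2$ preserves $\X_0$.\Endproof

\section{A priori estimates for the mollified problem.}

In this section, $\vv$ is as in Theorem \ref{apriori}, and
$$e_j(t)=\int\chi_j|\vv|^2\,dx,\qquad f_j(t)=\int\chi_j(|\bF|^2+|\vG|^2)\,dx .$$
As $\vb$ is bounded, $\bS$ and $q$ belong to $L^2L^2$. Hence $\partial_t\vv=\nabla\cdot\mathbb H+\vG$ with $\mathbb H\in L^2L^2$. It follows that $e_j$ is absolutely continuous, with $e_j'=2\langle\partial_t\vv,\chi_j\vv\rangle$, and that
\begin{equation}\label{ac}
\sum_j|e_j'|\leq C(\|\mathbb H\|_2+\|\vG\|_2)\|\vv\|_{H^1}\in L^1(0,T).
\end{equation}
Thus $t\mapsto e(t)$ is the primitive of an integrable $\ell^1$-valued function. Outside a null set of times, which does not depend on $z$, we have $\sum_j\phi_je_j'=2\langle\partial_t\vv,\Phi_z\vv\rangle$ for all $z\in\cZ$.

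\subsection{The energy balance for an optimal weight.}

\begin{lemma}\label{balance}
There is an absolute constant $C_2\geq1$ such that the following holds for almost every $t$. If $\kappa>0$ and if $z$ is a maximizer for $\cE_\kappa(h)$, where $h\in\ell^1$ and $h\geq e(t)$, then
$$\sum_j\phi_je_j'+\int|\nabla\vv|^2\Phi_z\,dx\leq C_2(1+A^2+\kappa^2)\Big(\sum_j\phi_je_j+\kappa\,\cC(z)\Big)+C_2\sum_j\phi_j\bar f_j .$$
\end{lemma}

\Proof We write $\Phi=\Phi_z$ and
$$E=\int|\vv|^2\Phi\,dx,\quad D=\int|\nabla\vv|^2\Phi\,dx,\quad\bar E=\sum_j\phi_j\bar e_j,\quad H=\sum_j\phi_j\bar f_j .$$
Note that $E=\sum\phi_je_j\leq\bar E$ and $\int(|\bF|^2+|\vG|^2)\Phi\leq H$. Let $\bS'=\bS-\vb\otimes\vv$. Since $q=K^0*(\vb\otimes\vv)+K^0*\bS'+K^1*\bS$, the equation gives
$$2\langle\partial_t\vv,\Phi\vv\rangle=-2D+J_1+J_2+2J_3,$$
with
\begin{align*}
J_1={}&\int\big(-\nabla|\vv|^2+|\vv|^2\vV+2(K^0*\bS')\vv\big)\cdot\nabla\Phi\,dx\\
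&+2\int\Phi\,\vv\cdot\big(\vG-(\vb\cdot\nabla)\vV\big)\,dx-2\int\bF:\nabla(\Phi\vv)\,dx,\\
J_2={}&\int\big(|\vv|^2\vb+2(K^0*(\vb\otimes\vv))\vv\big)\cdot\nabla\Phi\,dx,\\
J_3={}&\int(K^1*\bS)\,\vv\cdot\nabla\Phi\,dx .
\end{align*}

\noindent{\it The terms of degree at most two.} We use $|\nabla\Phi|\leq C\Phi$, and Lemma \ref{local} for $\theta_\epsilon$ and $K^0$. This gives
$$|J_1|\leq\tfrac12D+C(1+A)E+CH .$$

\noindent{\it The local cubic terms.} Fix $j$, and let $k$ be a point of $L=j+\{0,1\}^3$ where $\phi$ is largest. On $I_j$ we have $\nabla\Phi=-\sum_{l\in L}(\phi_k-\phi_l)\nabla\chi_l$. Since $\chi$ is non-negative and has bounded second derivatives, $|\nabla\chi|^2\leq C\chi$. By (\ref{flat}),
$$\big\|\,|\vv|\,|\nabla\Phi|\,\big\|_{L^2(I_j)}\leq C\sum_{l\in L}(\phi_k-\phi_l)e_l^{1/2}\leq C\sqrt\kappa\,\phi_j .$$
Let $I_j^*=j+[-3,4]^3$. The norms of $|\vv||\vb|$ and of $K^0*(\vb\otimes\vv)$ in $L^2(I_j)$ are at most
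$$C\|\vv\|_{L^4(I_j^*)}^2\leq C\|\vv\|_{L^2(I_j^*)}^{1/2}\|\vv\|_{H^1(I_j^*)}^{3/2}.$$
We sum over $j$, using H\"older's inequality and (\ref{slow}) :
$$|J_2|\leq C\sqrt\kappa\,E^{1/4}(E+D)^{3/4}\leq\tfrac12D+C(1+\kappa^2)E .$$

\noindent{\it The far pressure.} Since $K^1\in H^1$ and $\nabla\cdot\vv=0$, we have $\int\vv(y)\cdot\nabla K^1_{a,b}(y-x)\,dy=0$ for every $x$. Integrating by parts in $J_3$, we may therefore write
$$J_3=\sum_{a,b}\iint\big(\Phi(x)-\Phi(y)\big)\,\vv(y)\cdot\nabla K^1_{a,b}(y-x)\,S_{a,b}(x)\,dx\,dy .$$
The integrals converge absolutely, because $\nabla K^1\in L^1$ and $\vv,\bS\in L^2$. We now insert $\Phi(x)-\Phi(y)=\sum_{j,k}\chi_j(x)\chi_k(y)(\phi_j-\phi_k)$. We have $\int\chi_k|\vv|\leq e_k^{1/2}$ and $\int\chi_j|\vb|^2\leq C\bar e_j$, hence
$$\int\chi_j|\bS|\,dx\leq C(e_j\bar e_j)^{1/2}+C\sigma_j^{1/2},\qquad\sigma_j=A^2\bar e_j+f_j .$$
Thus $|J_3|\leq C(J_4+J_5+J_6)$, where
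\begin{align*}
J_4&=\sum_{j,k}\rho(j-k)\,\sigma_j^{1/2}e_k^{1/2}(\phi_j+\phi_k),\\
J_5&=\sum_{j}(e_j\bar e_j)^{1/2}\sum_k\rho(j-k)\,e_k^{1/2}(\phi_j-\phi_k)_+,\\
J_6&=\sum_{k}e_k^{1/2}\sum_j\rho(j-k)\,\bar e_j^{1/2}e_j^{1/2}(\phi_k-\phi_j)_+ .
\end{align*}
From $\sigma_j^{1/2}e_k^{1/2}\leq\sigma_j+e_k$ we get
$$J_4\leq C\sum_j\phi_j(\bar\sigma_j+\bar e_j)\leq C(1+A^2)\bar E+CH .$$
In $J_5$ and $J_6$ we apply the Cauchy--Schwarz inequality and (\ref{flat}) to the inner sums. The first one is at most $C\sqrt\kappa\,\phi_j$. The second one is at most $C\sqrt\kappa\,\phi_k(\rho*\bar e)_k^{1/2}\leq C\sqrt\kappa\,\phi_k\bar e_k^{1/2}$. Hence $J_5+J_6\leq C\sqrt\kappa\,\bar E$.

Altogether,
$$2\langle\partial_t\vv,\Phi\vv\rangle+D\leq C(1+A^2+\kappa^2)\bar E+CH,$$
and we conclude with (\ref{tail}).\Endproof

\subsection{Proof of Theorem \ref{apriori}.}
We take $C_*=C_2\max(1,C_1)$, and we define
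$$h_j(t)=e_j(t)+\int_0^t\!\!\int\chi_j|\nabla\vv|^2\,dx\,ds+C_2\int_t^T\bar f_j(s)\,ds,\qquad y(t)=\cE_{\kappa(t)}(h(t)).$$
Let $g=e(0)+\int_0^Tf\,ds$. By assumption $\cE_{\kappa_0}(g)\leq M$, and $h(0)\leq C_2\bar g$. Corollary \ref{convol} then gives $y(0)\leq C_*M$.

By (\ref{ac}), the map $t\mapsto h(t)\in\ell^1$ is absolutely continuous and almost everywhere differentiable. By (\ref{costbound}), the supremum defining $y(t)$ may be restricted to $\cC(z)\leq B$, for some finite $B$ independent of $t$. Hence
$$|y(t)-y(s)|\leq\|h(t)-h(s)\|_{\ell^1}+B|\kappa(t)-\kappa(s)|,$$
and $y$ is absolutely continuous.

Let $t\in(0,T)$ be a time at which $y$ and $h$ are differentiable, $h'$ is given by differentiating the formula above, and Lemma \ref{balance} holds. Almost every $t$ has these properties. Let $z$ be a maximizer for $y(t)$. The function
$$s\mapsto y(s)-\sum_j\phi_jh_j(s)+\kappa(s)\,\cC(z)$$
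is non-negative and vanishes at $s=t$, so its derivative vanishes there. We use Lemma \ref{balance}, together with $e(t)\leq h(t)$ and $\kappa(t)\leq\kappa_1$ :
\begin{align*}
y'(t)&=\sum_j\phi_jh_j'(t)-2\Lambda\kappa(t)\,\cC(z)\\
&\leq\Lambda\Big(\sum_j\phi_jh_j(t)+\kappa(t)\,\cC(z)\Big)-2\Lambda\kappa(t)\,\cC(z)=\Lambda\,y(t).
\end{align*}
The resulting inequality does not involve $z$, so no measurable choice of maximizers is needed. We obtain $y(t)\leq C_*M\exp(\Lambda t)$. Since $h_j(t)\geq\int\chi_j(|\vv(t,.)|^2+[\nabla\vv]_t^2)\,dx$, the theorem follows.\Endproof

\section{Construction of global solutions.}

\subsection{Truncation of the data.}

\begin{lemma}\label{trunc}
Let $\vf\in\X_0$ be divergence-free. There exist $f^\sharp\in\X_0$ and divergence-free fields $\vf_n\in L^2$, $n\geq1$, such that $\vf_n=\vf$ on $B(0,n)$ and $|\vf_n|\leq f^\sharp$.
\end{lemma}

\Proof We first check that
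\begin{equation}\label{dil}
\|g(s\,\cdot)\|_\X\leq Cs^{-3/2}\|g\|_\X\qquad\text{for }0<s\leq1 .
\end{equation}
Let $g=\sum g_Q$ with $\|g_Q\|_2\leq a\ell(Q)$, so that $\|g_Q(s\,\cdot)\|_2\leq s^{-3/2}a\ell(Q)$. The eight unit cubes with a vertex at $0$ are handled by the embedding $L^2\subset\X$. Let $2^m\leq1/s<2^{m+1}$. For any other $Q\in\cQ$, the cube $s^{-1}Q$ lies outside $(-2^m\ell(Q),2^m\ell(Q))^3$. Up to a null set, it is thus covered by cubes of $\cQ$ of side $2^m\ell(Q)$. Each of these meets at most eight cubes $s^{-1}Q'$ with $\ell(Q')=\ell(Q)$. Regrouping the pieces gives (\ref{dil}).

By (\ref{dil}) and Corollary \ref{operators}, the operator $g\mapsto\int_0^1s\,g(s\,\cdot)\,ds$ is bounded on $\X$. It is also bounded on $L^2$ and on each $L^2(B(0,R))$. In particular it preserves $\X_0$.

Let ${\bf A}(x)=\int_0^1\vf(sx)\wedge sx\,ds$ be Poincar\'e's vector potential. The identity $\nabla\wedge{\bf A}=\vf$ is classical for smooth divergence-free fields, and it extends to $L^2_{\rm loc}$ by mollification. We take
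$$\vf_n=\nabla\wedge(\eta_n{\bf A})=\eta_n\vf+\nabla\eta_n\wedge{\bf A},\qquad f^\sharp=|\vf|+C\int_0^1s\,|\vf(s\,\cdot)|\,ds,$$
where $C=\sup_x|x||\nabla\eta(x)|$.\Endproof

\subsection{The background field.}
Let $\vV$ be as in Theorem \ref{main}. The difference
$$\vV-\vV*\theta=\int\!\!\int_0^1\theta(y)\,(y\cdot\nabla)\vV(\cdot-sy)\,ds\,dy$$
is the convolution of $\nabla\vV$ with a compactly supported finite measure. By Corollary \ref{operators} it belongs to $\X_0$, and so do all the derivatives of positive order of $\vV*\theta$. We may thus move $\vV-\vV*\theta$ into $\vv_0$. From now on, $\vV$ is smooth, $|\vV|+|\nabla\vV|\leq A$, and $\nabla\vV$ and $\Delta\vV$ belong to $\X_0$.

\begin{lemma}\label{residual}
The field $\vG=\Delta\vV-(\vV\cdot\nabla)\vV-\nabla\Pi(\vV\otimes\vV)$ is divergence-free and belongs to $\X_0$.
\end{lemma}

\Proof Let $\bS=\vV\otimes\vV$. We have $\Delta\Pi(\bS)=-\nabla\cdot(\nabla\cdot\bS)$, as is seen by truncating $\bS$. Hence $\nabla\cdot\vG=0$. The first two terms of $\vG$ belong to $\X_0$, and so does $\nabla\bS$. For $R\geq1$,
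$$\partial_a\Pi(\bS)=(K^0+\eta_RK^1)*\partial_a\bS+\partial_a\big((1-\eta_R)K^1\big)*\bS .$$
The first term is in $\X_0$ by Corollary \ref{operators}. The second one is at most $CA^2/R$ in $L^\infty$, hence in $\X$. As $\X_0$ is closed, $\nabla\Pi(\bS)\in\X_0$.\Endproof

\subsection{The approximate solutions.}
Let $\vv_{0,n}$ and $\vG_n$ be the truncations of $\vv_0$ and $\vG$ given by Lemma \ref{trunc}, and let $\bF_n=\eta_n\bF$. With these data, the problem $(P_{1/n})$ has a global solution $\vv_n$, which belongs to $C([0,T],L^2)\cap L^2((0,T),H^1)$ for every $T$. This is Leray's argument \cite{Le34}. The map $\vv\mapsto(\vV+\vb)\otimes\vv+\vb\otimes\vV$ is Lipschitz from bounded sets of $L^2$ to $L^2$, so Picard's iteration gives a local solution. The inequality
$$\frac d{dt}\|\vv_n\|_2^2+\|\nabla\vv_n\|_2^2\leq(2A+1)\|\vv_n\|_2^2+\|\bF_n\|_2^2+\|\vG_n\|_2^2$$
makes it global.

We set $\vu_n=\vV+\vv_n$, ${\bf B}_n=\vV+\vv_n*\theta_{1/n}$ and $p_n=\Pi({\bf B}_n\otimes\vu_n-\bF_n)$. By the definition of $\vG$,
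\begin{equation}\label{approx}
\partial_t\vu_n=\Delta\vu_n-({\bf B}_n\cdot\nabla)\vu_n-\nabla p_n+\nabla\cdot\bF_n+\vG_n-\vG .
\end{equation}
On $B(0,n)$ we have $\vG_n=\vG$, $\bF_n=\bF$ and $\vu_n(0,.)=\vu_0$. Let $\psi\in\mathcal D(\R\times B(0,n))$. Locally, $\vu_n\in L^2H^1$ and $\partial_t\vu_n\in L^2H^{-1}$, so we may test (\ref{approx}) against $\psi\vu_n$ :
\begin{equation}\label{lee}
\begin{split}
\int(|\vu_n|^2\psi)(t,x)\,dx&+2\int_0^t\!\!\int|\nabla\vu_n|^2\psi\,dx\,ds\\
={}&\int|\vu_0|^2\psi(0,x)\,dx+\int_0^t\!\!\int|\vu_n|^2(\partial_t\psi+\Delta\psi)\,dx\,ds\\
&+\int_0^t\!\!\int\big(|\vu_n|^2{\bf B}_n+2p_n\vu_n\big)\cdot\nabla\psi-2\,\bF:\nabla(\psi\vu_n)\,dx\,ds .
\end{split}
\end{equation}

\subsection{Proof of Theorem \ref{main}.}

\noindent{\it Uniform bounds.} Fix $T>0$ and $0<\delta\leq1$. In Theorem \ref{apriori}, take $\kappa_1=1$, and choose $\kappa_0$ so that $\kappa(T)=\delta$. For all $n$,
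$$|\vv_{0,n}|^2+[\bF_n]_T^2+T|\vG_n|^2\leq g^2,\qquad g=v_0^\sharp+[\bF]_T+\sqrt T\,G^\sharp\in\X_0 .$$
By Theorem \ref{hardy}, $\cE_{\kappa_0}(g^2)$ is finite. Theorem \ref{apriori} therefore provides a constant $M_{T,\delta}\geq0$ such that
\begin{equation}\label{unif}
\cE_\delta\big(|\vv_n(t,.)|^2+[\nabla\vv_n]_t^2\big)\leq M_{T,\delta}\qquad\text{for }n\geq1,\ 0\leq t\leq T .
\end{equation}
By Theorem \ref{hardy} (b) and Corollary \ref{operators}, $\vu_n(t,.)$, ${\bf B}_n(t,.)$ and $[\nabla\vu_n]_T$ are bounded in $\X$, uniformly in $n$ and in $t\leq T$.

\medskip\noindent{\it Compactness.} Here, local spaces in $(t,x)$ refer to compact subsets of $[0,+\infty)\times\R^3$. By (\ref{growth}), $\vu_n$ is locally bounded in $L^\infty L^2\cap L^2H^1$. So $\vu_n$ and ${\bf B}_n$ are bounded in $L^{10/3}_{\rm loc}$. Moreover,
\begin{equation}\label{far}
\sup_n\sup_{t\leq T}\int_{|y|>R}|{\bf B}_n||\vu_n|\,w_4\,dy=O(1/R),\qquad\int_0^T\!\!\int|\bF|^2w_4\,dy\,dt<+\infty .
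\end{equation}
For $|x|\leq R$ we have $|K^1(x-y)-K^1(-y)|\leq C_Rw_4(y)$. Hence $p_n$ is bounded in $L^{5/3}_{\rm loc}$, and (\ref{approx}) shows that $\partial_t\vu_n$ is locally bounded in $L^{5/3}W^{-1,5/3}$. The Aubin--Lions lemma, Ascoli's theorem and a diagonal extraction give a subsequence and a field $\vu$ on $[0,+\infty)\times\R^3$ such that :
\begin{itemize}
\item $\vu_n\to\vu$ strongly in $L^2_{\rm loc}$, hence in $L^3_{\rm loc}$, and $\nabla\vu_n\to\nabla\vu$ weakly in $L^2_{\rm loc}$
\item $\vu_n(t,.)\to\vu(t,.)$ weakly in $L^2_{\rm loc}(\R^3)$ for every $t\geq0$, and $\vu$ is weakly continuous in time, with $\vu(0,.)=\vu_0$.
\end{itemize}
Then ${\bf B}_n\to\vu$ in $L^3_{\rm loc}$. In view of (\ref{far}), $p_n$ converges in $L^{3/2}_{\rm loc}$ to $p=\Pi(\vu\otimes\vu-\bF)$. Thus $(\vu,p)$ solves $(NS)$.

\medskip\noindent{\it Properties of the limit.} For $\psi\geq0$, the right-hand side of (\ref{lee}) converges and the left-hand side is weakly lower semicontinuous. So (\ref{lee}) holds for $(\vu,p)$, with $\vu$ in place of ${\bf B}_n$ and with the sign $\leq$. Taking $\psi$ supported in $t>0$, we see that the distribution $\mu$ defined by the energy balance is non-negative. It is therefore a locally finite measure.

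Taking $\psi$ independent of time near $t=0$, we get
$$\limsup_{t\to0}\int|\vu(t,x)|^2\psi(0,x)\,dx\leq\int|\vu_0|^2\psi(0,x)\,dx .$$
With the weak continuity, this shows that $\vu(t,.)\to\vu_0$ strongly in $L^2_{\rm loc}$.

For each fixed $z$, lower semicontinuity applies to the integrals in (\ref{unif}). Hence (\ref{unif}) holds for $\vv=\vu-\vV$. By Theorem \ref{hardy} (b), for $t\leq T$ and $W\in\cW$,
$$\|1_W\vv(t,.)\|_\X^2+\|1_W[\nabla\vv]_T\|_\X^2\leq C\big(\delta+M_{T,\delta}\,\ell(W)^{-2}\big).$$
As $\delta$ is arbitrary, the left-hand side is bounded, and tends to $0$ as $\ell(W)\to+\infty$, uniformly in $t\leq T$. By (\ref{elem}) and (\ref{vanish}), this gives the first property in Theorem \ref{main}. It also turns the convergence of $\vu(t,.)$ to $\vu_0$ in $L^2_{\rm loc}$ into convergence in $\X$.\Endproof

\section{Application to some classes of initial data.}\label{appli}

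\begin{lemma}\label{criterion}
Let $f\in L^2_{\rm loc}$ and $W\in\cW$, with $1_Wf\neq0$. For $1\leq2^n\leq\ell(W)$, let $\omega_n(W)$ be the maximum of $2^{-n}\|f\|_{L^2(Q)}$ over the dyadic cubes $Q\subset W$ of side $2^n$. Then
$$\|1_Wf\|_\X\leq\Big(\sum_{1\leq2^n\leq\ell(W)}\frac1{\omega_n(W)}\Big)^{-1}.$$
\end{lemma}

\Proof Call $a$ the right-hand side, and take $f_Q=\frac a{\omega_n(W)}1_Qf$ for $Q\subset W$ with $\ell(Q)=2^n$.\Endproof

Thus $f\in\X_0$ as soon as this sum tends to infinity with $\ell(W)$. In the earlier theories, one of its terms tends to infinity. In the new examples, all the terms may stay bounded.

\subsection{The earlier classes.}
\begin{itemize}
\item Under (\ref{bkt}), we use the term $2^n=\ell(W)$. By dominated convergence, this includes $L^2_{w_\gamma}$ for $\gamma\leq2$. The forces of \cite{FL20} are admissible as well, since they satisfy $[\bF]_T\in L^2_{w_\gamma}$.
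\item For $E_2$, we use the term $n=0$. As $L^r\subset E_2$ for $2\leq r<+\infty$, the data of \cite{LR25} belong to $\X_0$.
\item The spaces $\mathring F^2_{\alpha,\lambda}$ of \cite{BCT23}, with $0\leq\alpha\leq1$ and $0\leq\lambda\leq2$, consist of functions such that $\int_{B(x,|x|^\alpha/8)}|f|^2=o(|x|^{\alpha\lambda})$. We use a term with $2^n$ comparable to $\ell(W)^\alpha$. So all the data in these spaces give global solutions, without the additional condition of \cite{BCT23}.
\item In \cite[Theorem 1.1]{KT20}, $\vu_0=\vu_1+\vu_2$, where $\vu_1\in E_2$ and $\vu_2\in L^3_{\rm uloc}$ are divergence-free, and the mean oscillation of $\vu_2$ on $B(x,1)$ tends to $0$. By chaining balls and interpolating between $L^1$ and $L^3$, the $L^2$ oscillation of $\vu_2$ on $B(x,2)$ tends to $0$. Hence $\vV=\vu_2*\theta$ is bounded, and $\nabla\vV$ and $\vu_0-\vV$ belong to $E_2$.
\end{itemize}

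For the data and forces of \cite{FL20}, nothing is lost in the conclusion. In that case we take $\vV=0$. Then $v_0^\sharp\in L^2_{w_\gamma}$, because $\|g(s\,\cdot)\|_{L^2_{w_\gamma}}\leq s^{-3/2}\|g\|_{L^2_{w_\gamma}}$, and the $\vu_n$ are Leray's mollified solutions. The estimate and the rescaling of \cite[Sections 3.3 and 5.4]{FL20} apply to them uniformly in $n$. So our solution also satisfies $\vu\in L^\infty((0,T),L^2_{w_\gamma})$ and $\nabla\vu\in L^2((0,T),L^2_{w_\gamma})$.

\subsection{Proof of Corollary \ref{explicit}.}
Under (i), $\omega_n(W)\leq B(n+1)$ with $B$ independent of $n$ and $W$. The harmonic series diverges, so $\vu_0\in\X_0$ by Lemma \ref{criterion}.

The same argument shows that $\X_0$ contains every function of $L^2_{\rm uloc}$ supported in a slab $|x_3|\leq L$, since its energy in balls of radius $R$ is $O(R^2)$. Under (ii), let $\vV=\vU_-+\sigma(x_3)(\vU_+-\vU_-)$, where $\sigma$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,+\infty)$. This field is bounded and divergence-free. Its gradient is bounded and supported in a slab, so it belongs to $\X_0$. Finally, $\vu_0-\vV$ is the limit in $L^2_{\rm uloc}$ of its restrictions to slabs, so it belongs to $\X_0$.\Endproof

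\noindent{\bf Example :} For each $j\in\Z^2\times\{0\}$, let ${\bf a}_j$ be any divergence-free field on $\R^3$ supported in $I_j$, with $\|{\bf a}_j\|_2\geq1$ and $\|{\bf a}_j\|_2=o(\ln|j|)$ as $|j|\to\infty$. Let $\vu_0=\sum_j{\bf a}_j$. Then $\omega_n(W)\leq\max_{j\in W}\|{\bf a}_j\|_2$ for all $n$, so
$$\|1_W\vu_0\|_\X\leq\frac{\max_{j\in W}\|{\bf a}_j\|_2}{1+\log_2\ell(W)}\longrightarrow0 .$$
Theorem \ref{main} applies, although the amplitude may tend to infinity along the whole plane. On the other hand, consider the seminorm
$$\limsup_{R\to+\infty}\frac1R\Big(\sum_{j_3=0,\ |j|\leq R}\ \int_{I_j}\Big|f-\int_{I_j}f\Big|^2dx\Big)^{1/2}.$$
It vanishes on each of the four classes above. (For the third one, cover the part of the slab $0\leq x_3<1$ where $|x|\approx R$ by $O(R^{2-2\alpha})$ balls of radius comparable to $R^\alpha$.) It does not vanish on $\vu_0$, because each ${\bf a}_j$ has mean zero. Thus $\vu_0$ does not belong to the sum of these classes.

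\subsection{The weights $w_\gamma$ with $\gamma>2$.}\label{hill}
Our last lemma shows that the estimate of \cite{FL20} cannot be extended by simply raising the exponent. It does not assert that solutions fail to exist.

\begin{lemma}
Let $2<\gamma<3$. There exist times $T_n\to0$ and Lipschitz, finite-energy solutions $\vu_n$ of $(NS)$ on $[0,T_n]$, with forcing tensors $\bF_n$, such that
$$\|\vu_n(0,.)\|_{L^2_{w_\gamma}}+\|\bF_n\|_{L^2((0,T_n),L^2_{w_\gamma})}\to0\quad\text{and}\quad\|\vu_n(T_n,.)\|_{L^2_{w_\gamma}}\to+\infty .$$
\end{lemma}

\Proof Let ${\bf e}=(0,0,1)$. Hill's spherical vortex \cite{Hi94} is a non-zero Lipschitz divergence-free field $\vU$, with $|\vU|+|\nabla\vU|\leq Cw_3$, such that $\vU(x+t{\bf e})$ solves the Euler equations. We have
$$w_\gamma(x)\leq\frac{w_\gamma(x+s{\bf e})}{w_\gamma(s{\bf e})}\leq\frac1{w_\gamma(x)} .$$
As $\gamma<3$, the squared norms of $\vU(\cdot-s{\bf e})$ and of $\nabla\vU(\cdot-s{\bf e})$ in $L^2_{w_\gamma}$ are thus comparable to $s^{-\gamma}$ for $s\geq1$. As $\gamma>2$, we can choose
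$$\frac1{\gamma-1}<\alpha<\frac2\gamma<\beta<1 .$$
Let $\vu_n(t,x)=n\vU(x-(n^\beta-nt){\bf e})$ and $T_n=(n^\beta-n^\alpha)/n$. This field solves the Euler equations, hence it solves $(NS)$ with $\bF_n=-\nabla\vu_n$. The squares of the first two norms in the statement are $O(n^{2-\beta\gamma})$ and $O(n^{1-\alpha(\gamma-1)})$. The square of the third one is comparable to $n^{2-\alpha\gamma}$.\Endproof

\end{document}
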